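\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Homogeneous and modulated ground states of a probe Yang-Mills field in Lifshitz holography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a probe Yang-Mills field with compact simple gauge group on a $3+1$ dimensional planar black hole with any dynamical exponent $z\geq1$, and compare the free energies of all periodic configurations, without an ansatz. We prove that the ground state is translation invariant for all values of the charges if and only if the group is symplectic. For $SU(2)=Sp(1)$ the $p$-wave solution is the absolute minimum at every $T<T_c$, and the transition is of second order with exponent $1/2$. For $Sp(n)$ the minimum is attained by $n$ commuting $p$-waves. For every other group, starting with $SU(3)$, there is an open set of charges for which a spatially modulated solution lies strictly below all homogeneous configurations. No Chern-Simons term, magnetic field or superflow is needed. In the limit of one large charge we find the exact threshold for modulation and, in an $SU(4)$ example, the exact free energy of the modulated phase.
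\end{abstract}

Many quantum critical points are invariant under a scaling $t\to\lambda^zt$, $\vec x\to\lambda\vec x$ with $z\neq1$. Gravity duals for them were proposed by Kachru, Liu and Mulligan \cite{KLM}. At finite temperature the bulk geometry is a black hole,
\be
d\ell^2=-g(r)\,r^{2z}dt^2+\frac{dr^2}{g(r)\,r^2}+r^2(dx^2+dy^2),\qquad T=\frac{r_H^{z+1}g'(r_H)}{4\pi}.
\label{metric}
\ee
We allow any $z\ge1$ and any smooth $g$ which has a simple zero at $r_H$, is positive for $r>r_H$ and tends to $1$ at infinity.

An $SU(2)$ gauge field on such a background can develop a vector condensate \cite{Gubser}. For $z=1$, Gubser and Pufu \cite{GP} found a $p$-wave solution and proposed, on numerical evidence, that it is the preferred phase below $T_c$. Schaposnik and Tallarita \cite{ST} studied the same ansatz for $z=2$ and $z=4$. Using numerical integration and a matching approximation, they found a second order transition with exponent $1/2$. Other Lifshitz backgrounds were treated in \cite{Bu,Lu}, fluctuations with momentum in \cite{Arias}, and homogeneous truncations of an $SU(3)$ model in \cite{Zhao}. Modulated phases and instabilities are also known in holography. The examples we are aware of rely on a further ingredient, such as a Chern-Simons coupling \cite{NOP,DG}, a magnetic field \cite{BESS}, a superflow \cite{Amado} or back-reacting matter \cite{GM}.

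In the present work we ask which configuration has the lowest free energy when no ansatz is imposed and the gauge group is any compact simple group. We shall prove that the picture of \cite{GP,ST} is exact for symplectic groups, for every $z$ and $T$. For all other groups the Yang-Mills action alone can break translation invariance.

The Yang-Mills action is conformally invariant in four dimensions, so we may replace (\ref{metric}) by $-dt^2+ds^2+R^2(dx^2+dy^2)$, where
\be
s=\int_r^\infty\frac{dr}{r^{z+1}g},\qquad R^2=\frac{r^{2-2z}}{g}.
\ee
The boundary is at $s=0$ and the horizon at $s=\infty$. From now on a prime means $\partial_s$, and unmarked integrals run over $0<s<\infty$. The potential of a unit charge density is
\be
\chi(s)=\int_s^\infty R^{-2}=\int_{r_H}^r r^{z-3}dr .
\ee
It is $O(s^{\delta-1})$ at the boundary, for some $\delta>0$, and decays exponentially at the horizon. These two facts ensure the convergence of the integrals of $\chi$ met below.

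Let $\mathfrak g$ be the Lie algebra and $\mathfrak t$ a Cartan subalgebra. We normalize the invariant product so that long roots have length one. The algebra is the orthogonal sum of $\mathfrak t$ and of real planes $\mathfrak g_\beta$, one for each pair of roots $\pm\beta$. On $\mathfrak g_\beta$ an element $H\in\mathfrak t$ acts as $\beta(H)$ times a rotation by $\pi/2$.

We use the gauge $A_s=0$ and write $A_t=\Phi$. The spatial components $A_i$, $i=x,y$, vanish at $s=0$, so that no current is sourced. They have finite magnetic energy and are periodic in $(x,y)$ under an arbitrary lattice. We call them homogeneous if they depend only on $s$. The normal phase is $A_i=0$, $\Phi=q\chi$, with $q\in\mathfrak t$. In general $\Phi=q\chi+\psi$, where the components of $\psi$ belong, as functions of $s$, to
\be
V=\Big\{\psi:\ \psi(\infty)=0,\ \ \|\psi\|_V^2=\int R^2\psi'^2<\infty\Big\}.
\ee
This describes the ensemble with fixed uniform charge density $q$, as in \cite{ST}. For $z<2$ one may instead fix the chemical potential $q\chi(0)$ by adding the condition $\psi(0)=0$ to $V$. Our arguments cover both choices. Evaluation at $s$ is represented in $V$ by a Green function $\Gamma(s,u)$. It equals $\chi(\max(s,u))$ in the first ensemble and has an extra factor $1-\chi(\min(s,u))/\chi(0)$ in the second. Thus $\psi^2\le\chi\|\psi\|_V^2$, and the dual norm obeys
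\be
\|\sigma\|_*^2=\iint\sigma(s)\Gamma(s,u)\sigma(u)\le\Big(\int|\sigma|\chi^{1/2}\Big)^2 .
\label{dual}
\ee

Consider minus the Lagrangian per unit area of a static field, including the boundary term $q\cdot\Phi$ at fixed charge. After subtracting its value in the normal phase one has
\be
\cL(A,\Phi)=\frac12\Big\langle\int |A_i'|^2+R^{-2}|F|^2-R^2|\psi'|^2-|D_i\Phi|^2\Big\rangle .
\label{L}
\ee
Here $D_i=\partial_i+[A_i,\cdot\,]$, $F=F_{xy}$, the index $i$ is summed, and the brackets average over a lattice cell. This expression is concave in $\Phi$, and the Gauss law $(R^2\Phi')'+D_iD_i\Phi=0$ is the condition for its maximum. The free energy density relative to the normal phase is therefore
\be
\cF[A]=\sup_\psi\cL(A,q\chi+\psi).
\ee
On static solutions it is the usual on-shell free energy.

Let $W$ be the Hilbert space of functions with $w(0)=0$ and norm $\|w'\|$, where $\|\cdot\|$ is the $L^2$ norm. We define
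\be
N(v)=\sup_{w\in W}\frac{\|vw\|}{\|w'\|},\qquad m_c=\frac1{N(\chi)} .
\ee
For $SU(2)$ we use an orthonormal basis with $[\tau_a,\tau_b]=\varepsilon_{abc}\tau_c$ and put $q=m\tau_3$, $m\ge0$. The $p$-wave ansatz $\Phi=\phi\,\tau_3$, $A_x=\omega\,\tau_1$, $A_y=0$ gives
\be
\omega''=-\phi^2\omega,\qquad (R^2\phi')'=\omega^2\phi .
\label{eom}
\ee
For a general group we fix a long root $\theta$ and let the $\tau_a$ span its $su(2)$ subalgebra. We write
\be
q=m\tau_3+Y,\qquad Y\in\mathfrak t_0=\ker\theta .
\ee
Every root other than $\pm\theta$ is either a singlet, with $\beta(\tau_3)=0$, or a member of a doublet, with $\beta(\tau_3)=\pm\frac12$. Let $\epsilon_0$ be the largest $|\beta(Y)|$ among singlet roots and $\epsilon_1$ the largest among doublet roots (zero if there are none). Our results are the following.

\medskip\noindent
{\bf (A)} {\it For $SU(2)$ the minimum $f(m)$ of $\cF$ over all periodic fields vanishes if $m\le m_c$. If $m>m_c$ it is negative, and it is attained only by a nodeless solution of (\ref{eom}), unique up to spatial and $U(1)$ rotations. The transition is of second order with exponent $1/2$. For $Sp(n)$ the minimum is $\sum_jf(|\gamma_j(q)|)$, where $\pm\gamma_1,\dots,\pm\gamma_n$ are the long roots, and every minimizer is homogeneous.}

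\medskip\noindent
{\bf (B)} {\it Take any compact simple group and any $Y$ with $\epsilon_0\le m_c$. For all sufficiently large $m$:

{\rm (B1)} The minimum of $\cF$ over homogeneous fields is $f(m)$.

{\rm (B2)} If $\epsilon_1<m_c$, this is also the minimum over all periodic fields.

{\rm (B3)} If $\epsilon_1>m_c$, there is a static solution, periodic in $x$, with
\be
\cF\le f(m)+f(\epsilon_1)+o(1)<f(m),
\label{B3}
\ee
where $o(1)\to0$ as $m\to\infty$.}

\medskip\noindent
{\bf (C)} {\it A homogeneous field minimizes $\cF$ for every $q$ if and only if $\mathfrak g\cong sp(n)$. For all other $\mathfrak g$ there is a nonempty open set of $q$ for which a modulated solution has lower free energy than every homogeneous field.}

\medskip
We begin with some properties of $N$. Since $w(s)^2\le s\|w'\|^2$, one has
\be
N(v)^2\le\int s\,v^2 .
\label{trace}
\ee
On functions for which this integral is finite, $N$ is a norm which increases with $|v|$. By dominated convergence the map $w\mapsto vw$ from $W$ to $L^2$ is compact, so the supremum is attained. For $v>0$ a maximizer solves $w''=-N^{-2}v^2w$. Its modulus is also a maximizer, hence concave, hence positive for $s>0$. The maximizer is therefore unique up to a factor. Other eigenfunctions are orthogonal to it and must change sign. It follows that $N(v)=1$ whenever $w''=-v^2w$ has a positive solution in $W$.

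We shall also use the function $h$ obtained by multiplying $\chi$ by a smooth cutoff equal to one near $s=0$. It satisfies $0\le h\le\chi$ and $h-\chi\in V$. By (\ref{trace}), shrinking its support makes $N(h)$ as small as we wish.

The proofs rest on two bounds, analogous to the Dirichlet and Thomson principles of electrostatics. For the lower bound, let $\Phi$ take values in $\mathfrak t$ and depend only on $s$. Then for any periodic $A$
\be
2\cL(A,\Phi)=-\|\psi\|_V^2+\Big\langle\int|A_i^{\mathfrak t\,\prime}|^2+R^{-2}|F|^2+\sum_{\beta>0}\big(|A_i^{\beta\,\prime}|^2-\beta(\Phi)^2|A_i^\beta|^2\big)\Big\rangle ,
\label{identity}
\ee
and hence
\be
\cF[A]\ge-\tfrac12\|\psi\|_V^2\qquad\text{if }N(\beta(\Phi))\le1\text{ for all roots }\beta .
\label{lower}
\ee
The use of a nodeless solution to obtain such positivity is familiar from Thomas-Fermi-von Weizs\"acker theory \cite{BBL}. For scalar holographic condensates, the role of nodelessness in stability was stressed in \cite{KS}.

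For the upper bound, let $E_i$ be periodic fields such that $\sigma=-D_iE_i$ depends only on $s$. Insert $|D_i\Phi|^2\ge2E_i\cdot D_i\Phi-|E_i|^2$ in (\ref{L}), integrate by parts in $(x,y)$ and maximize over $\psi$. The result is
\be
\cF[A]\le\frac12\Big\langle\int|A_i'|^2+R^{-2}|F|^2+|E_i|^2\Big\rangle-\int\chi\,q\cdot\sigma+\frac12\|\sigma\|_*^2 ,
\label{upper}
\ee
with equality if $E_i=D_i\Phi$ for the maximizing $\Phi$. For $SU(2)$, with $A_x=w\tau_1$, $E_x=p\,[\tau_1,\tau_3]$ and no $y$ components, the right hand side is
\be
U_m(w,p)=\frac12\int(w'^2+p^2)-m\int\chi wp+\frac12\|wp\|_*^2 .
\ee

Let us next show how solutions are obtained. Take $K\in\mathfrak t$ such that $e^{x\,{\rm ad}K}$ is periodic, and consider the fields
\be
A_i=e^{-x\,{\rm ad}K}\hat A_i(s),\qquad \hat A_i\in W\otimes\mathfrak g .
\label{helical}
\ee
By concavity and averaging over this symmetry, $\Phi$ may be taken of the same form. Then $\cL$ is the homogeneous functional with $A_i$ replaced by $B_x=\hat A_x-K$, $B_y=\hat A_y$. It is a continuous polynomial in $(\hat A,\hat\psi)$, and its unique maximum in $\hat\psi$ depends smoothly on $\hat A$. The trial potential $\Phi=hq$, with $N(h)$ small, gives $\cF\ge\frac38\|\hat A'\|^2-C$. For fixed $\hat\psi$, all terms of $\cL$ except $\|\hat A'\|^2$ are weakly continuous in $\hat A$, by dominated convergence. So $\cF$ is weakly lower semicontinuous and attains its minimum in the class (\ref{helical}).

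The minimizer obeys the $t$, $x$ and $y$ components of the Yang-Mills equations. They show that $\hat A_i''$ and $(R^2\hat\Phi')'$ decay exponentially, so that $\hat A_i$ is finite at the horizon and $\hat\Phi=O(\chi)$ there. They also imply that $J=[B_i,B_i']-R^2[\hat\Phi,\hat\Phi']$ is constant. Since $J\to0$ at the horizon, $J=0$, and this is the remaining Yang-Mills equation.

We now prove (A). Let $w_0>0$ be the maximizer for $N(\chi)$, with $\|w_0'\|=1$. If $m\le m_c$, the bound (\ref{lower}) with $\psi=0$ shows that the normal phase is a minimum. In that case we set $\omega=0$, $\phi=m\chi$.

If $m>m_c$, then $U_m(\nu w_0,\nu m\chi w_0)=\frac12\nu^2(1-m^2/m_c^2)+O(\nu^4)$ is negative for small $\nu$. Minimize $\cF$ as above, now over the fields $A_x=w\tau_1$, $A_y=0$. We get a nonzero solution of (\ref{eom}) with $\omega\ge0$, and the maximizing potential satisfies
\be
m\chi(s)-\phi(s)=\int\Gamma(s,u)\,\omega^2\phi\;du .
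\label{green}
\ee
Being concave, $\omega$ is positive and increasing. By (\ref{eom}), $R^2\phi\phi'$ is nondecreasing. It vanishes at the horizon, so $\phi^2$ is nonincreasing, and $\phi$ has no zero unless it vanishes identically. Eq.\,(\ref{green}) excludes $\phi\le0$. Hence
\be
0<\phi\le m\chi,\qquad\phi'<0,\qquad N(\phi)=1 .
\ee
Since $\|\omega'\|=\|\phi\omega\|$, this solution saturates (\ref{lower}) with $\Phi=\phi\tau_3$. It is thus a minimum among all periodic fields, and
\be
f(m)=-\tfrac12\|\phi-m\chi\|_V^2=U_m(\omega,\omega\phi).
\label{f}
\ee
We write $\omega_m,\phi_m$ when the charge needs to be shown.

In $sp(n)$ the long roots $\gamma_j$ form an orthonormal basis of $\mathfrak t$, their $su(2)$ subalgebras commute, and the short roots are $(\pm\gamma_j\pm\gamma_k)/2$. Choose signs so that $m_j=\gamma_j(q)\ge0$, and put
\be
\Phi=\sum_j\phi_{m_j}\tau_3^{(j)},\qquad A_x=\sum_j\omega_{m_j}\tau_1^{(j)},\qquad A_y=0 .
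\label{sp}
\ee
This is a solution with free energy $\sum_jf(m_j)$. The triangle inequality gives $N((\phi_{m_j}\pm\phi_{m_k})/2)\le1$, so by (\ref{lower}) it is an absolute minimum.

Let $A$ be any other minimizer. Then $\cF[A]=\cL(A,\Phi)$ with $\Phi$ as in (\ref{sp}), so this $\Phi$ obeys the Gauss law of $A$. Moreover (\ref{identity}) forces $F=0$, $A^{\mathfrak t}=0$, and $A^\beta=0$ unless $N(\beta(\Phi))=1$. The roots $(\gamma_j-\gamma_k)/2$ have $N<1$. Indeed $|\phi_{m_j}-\phi_{m_k}|<\phi_{m_j}+\phi_{m_k}$ everywhere if both charges are positive, and $N\le\frac12$ otherwise. Thus $A_i$ lies in the part $\mathfrak p$ of the symmetric decomposition $sp(n)=u(n)\oplus\mathfrak p$, and only in planes on which ${\rm ad}\,\Phi$ is invertible. The $\mathfrak p$ components of $F=0$ and of the Gauss law are
\be
\partial_xA_y-\partial_yA_x=0,\qquad[\partial_iA_i,\Phi]=0 .
\ee
So $A_i$ is harmonic and periodic in $(x,y)$, and therefore homogeneous. For $SU(2)$ with $m>m_c$, equality in (\ref{lower}) further gives $A_i=\omega c_i$ with constant $c_i\in{\rm span}(\tau_1,\tau_2)$. The condition $F=0$ makes $c_x$ and $c_y$ parallel, and the Gauss law gives $|c_x|^2+|c_y|^2=1$. This is the asserted uniqueness.

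To find the order of the transition, note that $\cF[A]$ is concave in $m$ for fixed $A$. Hence $f$ is concave and continuous, and (\ref{f}) gives $N(\phi-m_c\chi)\to0$ as $m\downarrow m_c$. Write $\omega=\sqrt\lambda\,\hat w$ with $\|\hat w'\|=1$. The eigenvalue being simple, $\hat w\to w_0$ in $W$. The two eigenvalue equations and (\ref{green}) give
\be
\int(\phi^2-m_c^2\chi^2)\,\hat ww_0=0,\qquad
\phi-m_c\chi=(m-m_c)\chi-\lambda\int\Gamma\,\hat w^2\phi\;du .
\ee
Insert the second relation in the first and set $b_0=\|\chi w_0^2\|_*^2>0$. Up to factors $1+o(1)$ we obtain
\be
\lambda=\frac{m-m_c}{m_c^3\,b_0},\qquad f(m)=-\frac{(m-m_c)^2}{2m_c^4\,b_0},\qquad\omega'(0)=\sqrt\lambda\;w_0'(0).
\label{critical}
\ee
For the last formula, observe that $(\ln(\omega/s))'\ge-m^2s^{-1}\int_0^su\chi^2du$, which is integrable at $s=0$. Hence $\hat w\le Cs$ uniformly, and dominated convergence applies to $\omega'(0)=\int\phi^2\omega$. Since $\omega'(0)$ is the order parameter, (A) is proved. If $g$ depends only on $r/r_H$, scaling gives $m/m_c=(T_c/T)^{2/z}$ at fixed charge and $m/m_c=T_c/T$ at fixed chemical potential. Then (\ref{critical}) is the law $(T_c-T)^{1/2}$ of \cite{ST}, now for all $z$.

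Before turning to (B) we need the shape of the $p$-wave for large $m$. From here on the background is fixed, and $C$ denotes constants independent of $m$. We claim that for each fixed $s>0$, as $m\to\infty$,
\be
\omega(s)\to\infty,\qquad\sup_{u\ge s}\frac{\phi(u)}{\chi(u)}\to0,\qquad\omega_H-\omega(s)\to0,
\label{large}
\ee
where $\omega_H=\omega(\infty)$.

Testing $N(\phi)=1$ with $w(u)=\min(u,s)$ gives $\phi(s)\le\sqrt3/s$. Since also $\phi/m\le\chi$, dominated convergence yields
\be
\int(1+s)^2\phi=o(m).
\label{om}
\ee
If $\omega(s)$ stayed bounded along a sequence, concavity would give $\omega(u)\le C(1+u)$. The right hand side of (\ref{green}) would then be $o(m)$, while the left hand side is $m\chi(s)-O(1)$. This proves the first claim.

The flux $e=-R^2\phi'$ is positive and obeys $e'=-\omega^2\phi$. For $u_1<u_2$ we therefore have
\be
\phi(u_1)\ge e(u_2)\int_{u_1}^{u_2}R^{-2},\qquad e(u_1)\ge(u_2-u_1)\,\omega(u_1)^2\phi(u_2).
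\ee
Apply these in turn between the points $s/4,\,s/2,\,3s/4,\,s$, and use $\omega(s)\le2\omega(s/2)$. One finds $e(s)\le C/\omega(s)^2$, and so $\phi(u)\le C\chi(u)/\omega(s)^2$ for $u\ge s$. Finally $\omega(u)\le\omega(s)u/s$ for $u\ge s$, which gives
\be
\omega_H-\omega(s)=\int_s^\infty(u-s)\,\phi^2\omega\,du\le C/\omega(s)^3 .
\ee
This establishes (\ref{large}).

These estimates suggest the origin of the modulation. The condensate screens the charge $m\tau_3$ in a thin layer near the boundary, but leaves $Y$ unscreened. Beyond the layer $A_x$ is a large constant. It makes homogeneous doublet fields very heavy, while for a plane wave it only shifts the momentum. The equivalence between a constant vector condensate and a Fulde-Ferrell wave \cite{FF} is well known in dense quark matter \cite{GHM,Fuku}.

We use this observation to prove (B3). Choose a doublet root with $\beta(Y)=\epsilon_1$. Apply to the standard basis of its $su(2)$ subalgebra a rotation, generated by $\tau_2$, which takes $\tau_3$ to $\tau_1$. This rotation fixes $\mathfrak t_0$. With $n_\beta=|\beta|^{-2}\ge1$, the resulting basis $S_a$ obeys
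\be
|S_a|^2=n_\beta,\quad S_3\cdot\tau_3=0,\quad S_3\cdot Y=n_\beta\epsilon_1,\quad[\tau_1,S_1]=\beta(\tau_3)S_2,\quad[H,S_1]=\beta(H)S_2
\ee
for $H\in\mathfrak t_0$. Let $K$ be the multiple of the projection of $\beta$ on $\mathfrak t_0$ for which $k\equiv\beta(K)=\omega_H\beta(\tau_3)=\pm\omega_H/2$. All roots take commensurate values on $K$. Consider the field
\be
A_x=\omega\,\tau_1,\qquad A_y=w(s)\,S(x),\qquad S(x)=S_1\cos kx-S_2\sin kx ,
\label{trial}
\ee
which belongs to the class (\ref{helical}). Its magnetic field is $F=w\,[\omega\tau_1-K,S(x)]$. Take $E_x=\omega\phi\,[\tau_1,\tau_3]$ and $E_y=p(s)\,[S(x),S_3]$. Then $\sigma=\omega^2\phi\,\tau_3+wp\,S_3$, and the two terms are orthogonal. The bound (\ref{upper}) becomes
\be
\cF[A]\le f(m)+n_\beta\,U_{\epsilon_1}(w,p)+\frac{n_\beta}8\int R^{-2}(\omega_H-\omega)^2w^2 .
\label{gain}
\ee

Now choose $p=\omega_{\epsilon_1}\phi_{\epsilon_1}$ and $w=\max(\omega_{\epsilon_1}-\omega_{\epsilon_1}(s_0),0)$. This $w$ is bounded and vanishes for $s<s_0$, so by (\ref{large}) the last term tends to zero as $m\to\infty$. As $s_0\to0$, dominated convergence and (\ref{dual}) give $U_{\epsilon_1}(w,p)\to f(\epsilon_1)<0$. The minimizer in the class (\ref{helical}) is therefore a solution satisfying (\ref{B3}). Rescaling $(w,p)$ by a small factor in (\ref{gain}) also shows that the $p$-wave has a negative mode, with wave number $\omega_H/2$.

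For (B2) we need the following fact. For fixed $\eta$ with $\int s\eta^2<\infty$,
\be
\limsup_{m\to\infty}N(\phi_m/2+\eta)\le\max\{\tfrac12,N(\eta)\}.
\label{separate}
\ee
To see this, let $v=\phi_m/2$ for $s<s_0$ and $v=\eta$ for $s>s_0$. By (\ref{trace}) and (\ref{large}),
\[
N(\phi_m/2+\eta-v)^2\le\int_0^{s_0}s\eta^2+o(1).
\]
Split any $w\in W$ into $w_1(s)=w(\min(s,s_0))$ and $w_2=w-w_1$, so that $\|w'\|^2=\|w_1'\|^2+\|w_2'\|^2$. With $\delta_0^2=s_0\int_{s_0}^\infty\eta^2$ one has
\[
\|vw\|^2\le\tfrac14\|w_1'\|^2+\big(N(\eta)\|w_2'\|+\delta_0\|w_1'\|\big)^2 .
\]
Hence $N(v)\le\max\{\frac12,N(\eta)\}+\delta_0$. Both errors vanish as $s_0\to0$, which proves (\ref{separate}).

If $\epsilon_0\le m_c$ and $\epsilon_1<m_c$, it follows that $\Phi=\phi\tau_3+\chi Y$ satisfies the condition in (\ref{lower}) for large $m$. So $\cF\ge f(m)$ for all periodic fields. The embedded $p$-wave $A_x=\omega\tau_1$ is a solution with this potential, and has $\cF=f(m)$ for every $Y$. This proves (B2).

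We come now to (B1). When $\epsilon_1>m_c$ it cannot follow from (\ref{lower}), which holds for modulated fields too. We shall instead use a trial potential which is tilted out of $\mathfrak t$ in a way that depends on $A$.

Write $\mathfrak g=\mathfrak g_\theta\oplus\mathfrak c\oplus\mathfrak d$, where $\mathfrak c$ consists of $\mathfrak t$ and the singlet planes, and $\mathfrak d$ of the doublet planes. The splitting into the even part $\mathfrak e=\mathfrak g_\theta\oplus\mathfrak c$ and the odd part $\mathfrak d$ is a $\mathbb Z_2$ grading. On $\mathfrak d$ one has $({\rm ad}\,\tau_1)^2=-\frac14$.

Suppose that there is a sequence $m\to\infty$ with homogeneous fields satisfying $\cF[A]<f(m)$. We let $Y$ vary along the sequence, within a bounded set on which $\epsilon_0\le m_c$. We reach a contradiction in four steps.

First we bound the deviation of $A$ from the profile $\omega$. Fix $h$ so that $|\beta(Y)|N(h)\le\frac14$ for all roots, and put $\Phi_1=\phi\tau_3+hY$. Then $\theta(\Phi_1)=\phi$, while $N(\beta(\Phi_1))\le\frac34$ for $\beta\ne\pm\theta$. For $w\in W$,
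\[
\int(w'^2-\phi^2w^2)=\int\omega^2\big((w/\omega)'\big)^2 ,
\]
because the boundary term $w^2\omega'/\omega\le w^2/s$ vanishes at both ends. Thus (\ref{identity}) gives $\cL(A,\Phi_1)\ge f(m)-C$, and also
\be
\int\omega^2|(A_i^\theta/\omega)'|^2+|A_i^{\mathfrak c\,\prime}|^2+|A_i^{\mathfrak d\,\prime}|^2+R^{-2}|F|^2\le C .
\label{apriori}
\ee
Since $\omega$ increases and $\omega_H/\omega(1)\to1$, we have $\omega(s)^2\,|\int_1^s\omega^{-2}|\le C(1+s)$. The Cauchy-Schwarz inequality then gives, uniformly along the sequence,
\be
A_i(s)=\frac{\omega(s)}{\omega(1)}\,A_i^\theta(1)+O\big(\sqrt{1+s}\,\big).
\label{shape}
\ee

Second, we show that $|A^\theta(1)|\to\infty$. Otherwise $|A_i|^2\le C(1+s)$ on a subsequence. Let $\zeta=\Gamma(1,\cdot)$, so that $0\le\zeta\le\min(\chi,\chi(1))$. Expanding (\ref{L}) we find
\be
\cL(A,\Phi_1+\zeta\tau_3)-\cL(A,\Phi_1)\ge m\chi(1)-\phi(1)-C-C\int(1+s)\phi .
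\ee
By (\ref{om}) the right hand side tends to $+\infty$. This contradicts $\cF[A]<f(m)$.

Third, we use the magnetic energy. By a rotation of the plane and a rotation generated by $\tau_3$ we may arrange that
\[
A_x^\theta(1)=a\tau_1,\qquad A_y^\theta(1)=b\tau_2,\qquad a\ge|b|,\quad a\to\infty .
\]
By (\ref{trace}) we can fix a smooth $\kappa$, with $0\le\kappa\le1$ and support in a compact interval $I\subset(0,\infty)$, such that $|\beta(Y)|N((1-\kappa)\chi)\le\frac14$ for all roots. On $I$, eqs.\,(\ref{large}) and (\ref{shape}) give $F/a^2=(b/a)\tau_3+o(1)$. Then (\ref{apriori}) forces $b/a\to0$. Therefore, uniformly on $I$,
\be
A_x/a\to\tau_1,\qquad A_y/a\to0 .
\label{limit}
\ee
Put $X^2=\int|A_i^{\mathfrak d\,\prime}|^2$ and $M^2=\int R^{-2}|F|^2$. Both are bounded, and $|A_i^{\mathfrak d}|\le CX$ on $I$. By (\ref{limit}) the odd part of $F/a$ is $[\tau_1,A_y^{\mathfrak d}]+o(1)X$ there, so
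\be
\|A_y^{\mathfrak d}\|_{L^2(I)}\le CM/a+o(1)X=o(1)(X+M).
\label{Ay}
\ee

Fourth, we tilt the potential. Let
\be
\Phi_2=\phi\tau_3+\chi Y+\frac{\kappa\chi}{a}\,\xi,\qquad\xi=4\,[\tau_1,[A_x^{\mathfrak d},Y]]\in\mathfrak d ,
\ee
so that $[\tau_1,\xi]=-[A_x^{\mathfrak d},Y]$. The last term of $\Phi_2$ is orthogonal to the others, and hence
\be
\|\Phi_2-q\chi\|_V^2=-2f(m)+O(X^2/a^2).
\label{t1}
\ee
The odd part of $[A_i,\Phi_2]$ is
\[
[A_i^{\mathfrak d},\phi\tau_3+(1-\kappa)\chi Y]+\kappa\chi\big([A_i^{\mathfrak d},Y]+[A_i^{\mathfrak e}/a,\xi]\big).
\]
The first term has $L^2$ norm at most $\frac34X$, by the choice of $\kappa$. For $i=x$ the two commutators in the second term cancel up to $o(1)X$, by (\ref{limit}). For $i=y$ each of them is small, by (\ref{Ay}) and (\ref{limit}). Thus
\be
\int\big|[A_i,\Phi_2]^{\mathfrak d}\big|^2\le\tfrac9{16}X^2+o(1)(X^2+M^2).
\label{t2}
\ee
The even part is $[A_i^{\mathfrak e},\phi\tau_3+\chi Y]+\kappa\chi[A_i^{\mathfrak d},\xi]/a$. Its first term has $L^2$ norm at most $\|A^{\mathfrak e\,\prime}\|$, because $N(\phi)=1$ and $\epsilon_0\le m_c$. On $I$ this term is $O(1+a\phi)$, since $Y$ commutes with $\mathfrak g_\theta$. The second term is $O(X^2/a)$ and is supported in $I$. As $\phi\to0$ on $I$, we get
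\be
\int\big|[A_i,\Phi_2]^{\mathfrak e}\big|^2\le\int|A_i^{\mathfrak e\,\prime}|^2+o(1)X^2 .
\label{t3}
\ee
Inserting (\ref{t1})-(\ref{t3}) in (\ref{L}) we arrive at
\be
2\cF[A]-2f(m)\ge\tfrac7{16}X^2+M^2-o(1)(X^2+M^2).
\ee
The right hand side is nonnegative for large $m$. This is the desired contradiction, and (B1) is proved, uniformly for bounded $Y$.

Finally we deduce (C). The symplectic case is (A). In every irreducible root system other than $C_n$ (which includes $A_1$ and $B_2$) there are long roots $\alpha,\theta$ with $\alpha\cdot\theta=\frac12$. Take $Y=c\,(\alpha-\theta/2)$ with $c>0$. Since $\alpha$ is long, $|\beta\cdot\alpha|\le\frac12$ for all roots $\beta\neq\pm\alpha$. Hence $\epsilon_0\le c/2$, whereas $\epsilon_1\ge\alpha(Y)=3c/4$. For
\be
\tfrac43m_c<c<2m_c
\ee
we have $\epsilon_0<m_c<\epsilon_1$, and these inequalities persist in a neighborhood of $Y$. The bound (\ref{gain}) is continuous in $\beta(Y)$ for fixed $(w,p)$. So for all $Y$ in a smaller neighborhood, and all $m$ above a common value, there is a solution with $\cF<f(m)$, while all homogeneous fields have $\cF\ge f(m)$. This proves (C).

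Two examples make (B) concrete. For $SU(3)$ with charges ${\rm diag}(q_1,q_2,q_3)$, take $m=q_1-q_3$. There are no singlet roots, and $\epsilon_1=|q_2-(q_1+q_3)/2|$. Suppose that $g$ depends only on $r/r_H$, let $T_c$ be the $p$-wave critical temperature for the charge $m$, and define
\be
T_*=T_c\,(\epsilon_1/m)^{z/2}.
\ee
At fixed $T/T_*$ and for small enough $\epsilon_1/m$, the $p$-wave is a ground state if $T>T_*$, and no homogeneous field is a ground state if $T<T_*$. At fixed chemical potentials the exponent $z/2$ is replaced by $1$.

For $SU(4)$ take $\tau_3=\frac12{\rm diag}(1,-1,0,0)$ and $Y=\epsilon Z$, with $Z=\frac12{\rm diag}(1,1,-1,-1)$ and $\epsilon>m_c$. Here $|Z|^2=2$ and $\epsilon_0=0$. The roots $e_1-e_3$ and $e_2-e_4$ give commuting, orthogonal $su(2)$ subalgebras. We may put a wave (\ref{trial}) in each, with the common $K=\frac12\omega_H\,{\rm diag}(0,0,-1,1)$, and their contributions to (\ref{gain}) add. For a lower bound take $\Phi=\phi_m\tau_3+\nu\,\phi_{\epsilon/\nu}Z$ with $0<\nu<1$. By (\ref{separate}) it is admissible in (\ref{lower}) for large $m$, and it gives $\cF\ge f(m)+2\nu^2f(\epsilon/\nu)$. The two bounds meet as $\nu\to1$, so that for $m\to\infty$
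\be
\inf_{\rm periodic}\cF=f(m)+2f(\epsilon)+o(1),\qquad\min_{\rm homogeneous}\cF=f(m).
\ee
The modulated solution thus reaches the lowest free energy of all periodic fields, up to a vanishing error.

We close with a summary and some remarks on what remains open. For $SU(2)$, the transition found in \cite{GP,ST} within an ansatz is the true transition of the probe theory for every $z\ge1$, and no other periodic phase takes over at lower temperature. The ground state stays homogeneous for $Sp(n)$, because every short root is an average of mutually orthogonal long roots. In any other simple algebra the first condensate can leave behind a charge that drives a second one, and for large $m$ the second condensate forms only at nonzero momentum.

Our statements concern the free energy in the probe approximation. They do not address back-reaction or real time evolution, and we have not estimated how large $m$ must be in (B). The modulated solutions are of Fulde-Ferrell type, in the sense that a translation along $x$ can be undone by a global internal rotation. Whether a crystal made of several waves lies still lower, for instance for $SU(3)$, is not decided by our bounds.

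\end{document}
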